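# Anomalous Conductances from Fluctuation Andreev Reflection above the Superfluid Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the particle and spin conductances of a point contact between attractive Fermi gases above $T_c$, to all orders in the tunneling amplitude and to leading order in $T/E_F$. On a conductance plateau the leading fluctuation effect is neither the pseudogap nor pair tunneling, but Andreev reflection from fluctuating pairs inside the reservoirs. At transmittance $\mathcal T$ it raises the particle conductance and lowers the spin conductance by the same amount, $\mathcal T^2(T/E_F)^2F/h$. We obtain the universal function $F$ explicitly. Near $T_c$ it grows as $[3\pi^4/14\zeta(3)]\ln[T_c/(T-T_c)]$, while pair tunneling is smaller by a factor of order $(T/E_F)^2$. We extend the result to multichannel contacts, finite bias and heat transport.

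---

An open channel between ideal Fermi gases conducts $1/h$ per spin component. Krinner *et al.* found that attraction destroys this quantization while the reservoirs are still normal [1]. The particle conductance rises above $1/h$, and the spin conductance falls below it.

Uchino and Ueda traced the rise to superfluid fluctuations in the reservoirs [2]. Their conductance is the sum of a Landauer-type term with a dressed density of states and a term for the tunneling of preformed pairs. Neither term lowers the spin conductance appreciably, so they added a fitted wire resistance. Other explanations invoke the tunneling of molecules [3] or Andreev reflection from a static order parameter inside the constriction [4]. Later work treated spin and pair currents at low order in the tunneling [5].

Dressing the density of states leaves out one process: an atom that has crossed the contact can pair with an atom that is about to cross in the opposite direction. This is a vertex correction of the Maki–Thompson type [6]. Such corrections are known for short microbridges and diffusive contacts [7] and for tunnel junctions [8]. Andreev reflection from a phase-disordered pair field has been studied for the cuprates [9], and collisions of injected with incident electrons are known to raise the conductance of wide classical contacts [10]. To our knowledge, the process has not been calculated for a ballistic quantum channel near $T_c$.

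In this Letter we give the complete leading-order fluctuation conductance of the model of Ref. [2] at arbitrary transmittance. The omitted process turns out to be the dominant singular term. It produces both anomalies, with no wire resistance and no adjustable parameter. The derivation is a diagrammatic expansion in small parameters, and the neglected terms are estimated by power counting in Appendix B.

*The Model.*—Two three-dimensional reservoirs are joined at one point ($\hbar=k_B=1$):

$$
H=\sum_{j=L,R}\int d^3r\Big[\sum_\sigma c^\dagger_{j\sigma}\Big(-\frac{\nabla^2}{2m}-\mu_{j\sigma}\Big)c_{j\sigma}-g\,c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}c_{j\downarrow}c_{j\uparrow}\Big]+t\sum_\sigma\big[c^\dagger_{L\sigma}(0)c_{R\sigma}(0)+{\rm h.c.}\big].\tag{1}
$$

The contact size, of order $1/k_F$, serves as the short-distance cutoff. As in Ref. [2], the local propagator of a free reservoir is $-i\pi\rho_0$, with $\rho_0=k_F^2/2\pi^2v$ and Fermi velocity $v$. The transmittance is $\mathcal T=4x/(1+x)^2$, where $x=(\pi t\rho_0)^2$.

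Let $I_\sigma$ be the current from $L$ to $R$, and let $V_\sigma=\mu_{L\sigma}-\mu_{R\sigma}$. We define $G_{\rm mass/spin}=(I_\uparrow\pm I_\downarrow)/2V$ for $V_\uparrow=\pm V_\downarrow=V$. We work in the BCS regime, outside a narrow window around $T_c$:

$$
\lambda\equiv\frac1{\ln(E_F/T_c)}\ll1,\qquad \eta\equiv\frac{T}{E_F},\qquad \eta^2\ll\epsilon\equiv\ln\frac{T}{T_c}\lesssim1 .\tag{2}
$$

For $q\ll k_F$ the retarded pair propagator of a clean gas is $-\chi$, where $\chi=1/\rho_0\mathcal E$ and [11]

$$
\mathcal E=\epsilon-\psi(\tfrac12)+\frac12\int_{-1}^1d\mu\;\psi\Big(\frac12+i\,\frac{\mu s-y}{2\pi}\Big),\qquad s=\frac{vq}{2T},\quad y=\frac{\Omega}{2T}.\tag{3}
$$

Here $\psi$ is the digamma function. At small $q$ and $\Omega$,

$$
\mathcal E\simeq\epsilon+\xi_0^2q^2-\frac{i\pi\Omega}{8T},\qquad \xi_0^2=\frac{7\zeta(3)v^2}{48\pi^2T^2}.
$$

We write $\xi=\xi_0/\sqrt\epsilon$ and $B=2\,{\rm Im}\chi$. The Fermi and Bose functions are $f$ and $n_B$.

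*Fermionic quasiparticle current.*—At first order in $\chi$ the two reservoirs contribute additively. We therefore let only $R$ interact and double the correction at the end. Energies are measured from $\mu_{R\sigma}$.

Reservoir $L$ gives $R$ a local level width $\Gamma=2\pi t^2\rho_0|0\rangle\langle0|$. With $n=-i\mathcal G^<$ and $A=i(\mathcal G^R-\mathcal G^A)$, the current is [12]

$$
I_\sigma=\int\frac{d\omega}{2\pi}\,{\rm Tr}\,\Gamma\,(f_LA-n).
$$

Let $W^{\rm in}=-i\Sigma^<$ and $W^{\rm out}=i\Sigma^>$ be the interaction self-energies. The Keldysh equation can be written as

$$
n=f_RA+(f_L-f_R)A_L+\mathcal G^RW\mathcal G^A,\tag{4}
$$

where $A_L=\mathcal G^R\Gamma\mathcal G^A$ and $W=(1-f_R)W^{\rm in}-f_RW^{\rm out}$. This gives the exact decomposition

$$
I_\sigma=\int\frac{d\omega}{2\pi}\Big[(f_L-f_R)\,{\rm Tr}\,\Gamma(A-A_L)-{\rm Tr}\,W\mathcal G^A\Gamma\mathcal G^R\Big].\tag{5}
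$$

The first term defines the quasiparticle conductance $G_q$. Let $\tilde{\mathcal G}$ be the local propagator of $R$ dressed by $\Sigma^R$ alone, and put $Z=i\pi t^2\rho_0\tilde{\mathcal G}$. Then $\mathcal G^R(0,0)=\tilde{\mathcal G}/(1+Z)$, so

$$
{\rm Tr}\,\Gamma(A-A_L)=\frac{4\,{\rm Re}Z}{|1+Z|^2}=\mathcal T\Big[1+\frac{1-x}{1+x}\,\frac{\delta\rho}{\rho_0}+\dots\Big],\tag{6}
$$

where $\delta\rho$ is the change in $-{\rm Im}\,\tilde{\mathcal G}/\pi$.

This is the counterpart of the quasiparticle term of Ref. [2]. On the plateau, $x=1$, its first-order correction vanishes identically. At other values of $x$ the thermally averaged correction stays bounded as $\epsilon\to0$ (Appendix B).

*Fluctuation Andreev current.*—The second term of Eq. (5) is already of first order in $\chi$, so its fermion propagators can be taken free. They still contain $t$ to all orders. From $\mathcal G^R(\mathbf r,0)=-me^{ikr}/[2\pi r(1+x)]$ we obtain

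$$
A_L(\mathbf r,\mathbf r';\omega)=\mathcal T\,u_\omega(r)u^*_\omega(r'),\qquad u_\omega(r)=\frac{e^{ik(\omega)r}}{\sqrt{4\pi v}\;r}.\tag{7}
$$

Since $\mathcal G^R$ is symmetric, $\mathcal G^A\Gamma\mathcal G^R=A_L^{\mathsf T}$.

Write $\Omega=\omega+\omega'$, and let $\bar\sigma$ be the spin opposite to $\sigma$. The self-energies with one pair propagator are

$$
\begin{aligned}
W^{\rm in}_\sigma(\mathbf r,\mathbf r';\omega')&=\int\frac{d\omega}{2\pi}\,D^<(\mathbf r,\mathbf r';\Omega)\,(A-n)_{\bar\sigma}(\mathbf r',\mathbf r;\omega),\\
W^{\rm out}_\sigma(\mathbf r,\mathbf r';\omega')&=\int\frac{d\omega}{2\pi}\,D^>(\mathbf r,\mathbf r';\Omega)\,n_{\bar\sigma}(\mathbf r',\mathbf r;\omega).
\end{aligned}\tag{8}
$$

At this order the pairs are in equilibrium with $R$, so $D^<=n_BB$ and $D^>=(1+n_B)B$. The part $f_RA$ of Eq. (4) then cancels in $W$ by detailed balance. The injected part leaves

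$$
W_\sigma=-\int\frac{d\omega}{2\pi}\,(f_L-f_R)_{\bar\sigma}(\omega)\,[n_B(\Omega)+f(\omega')]\,B(\mathbf r,\mathbf r';\Omega)\,A_L(\mathbf r',\mathbf r;\omega).
$$

Substitution in Eq. (5) gives

$$
I_{A,\sigma}=2\mathcal T^2\!\int\!\frac{d\omega\,d\omega'}{(2\pi)^2}\,[f(\omega-V_{\bar\sigma})-f(\omega)]\,[n_B(\Omega)+f(\omega')]\,\langle\Phi|B(\Omega)|\Phi\rangle ,\tag{9}
$$

where

$$
\Phi=u_\omega u^*_{\omega'}=\frac{e^{i\kappa r}}{4\pi vr^2},\qquad \kappa=\frac{\omega-\omega'}{v}.
$$

The factor 2 includes reservoir $L$, whose contribution is equal because $B$ is odd in $\Omega$.

Equation (9) has a simple meaning. An injected atom of spin $\bar\sigma$ pairs with an atom of spin $\sigma$ that was heading for the contact, and so removes it from the backflow. The current of one spin is thus driven by the bias of the other. The phases $e^{\pm ik_Fr}$ cancel in $\Phi$, which therefore couples to the soft pair modes.

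The Fourier transform of $\Phi$ is $v^{-1}\int_0^\infty dr\,e^{i\kappa r}\sin(qr)/qr$. Hence $|\Phi(q)|^2=\Lambda(\kappa/q)/4v^2q^2$, with

$$
\Lambda(w)=\pi^2\theta(1-|w|)+\ln^2\Big|\frac{1+w}{1-w}\Big|,\qquad\int_{-\infty}^\infty\Lambda\,dw=4\pi^2 .\tag{10}
$$

It follows that

$$
\langle\Phi|B|\Phi\rangle=\frac1{8\pi^2v^2}\int_0^\infty dq\,B\Lambda=\frac{T}{4E_F^2}\int_0^\infty ds\,\Lambda\;{\rm Im}\frac1{\mathcal E}.
$$

Now put $z=v\kappa/2T$, so that $d\omega\,d\omega'=2T^2dy\,dz$. In linear response the occupation factors in Eq. (9) reduce to $V_{\bar\sigma}/[4T\sinh y\,(\cosh y+\cosh z)]$. We find $I_{A,\sigma}=G_AV_{\bar\sigma}$, with

$$
\boxed{\;G_A=\frac{\mathcal T^2\eta^2}{h}F(\epsilon),\qquad F=\frac1{8\pi}\int_0^\infty\! ds\int_{-\infty}^\infty\! dy\,dz\;\frac{\Lambda(z/s)\;{\rm Im}[1/\mathcal E(s,y)]}{\sinh y\,(\cosh y+\cosh z)}\;}\tag{11}
$$

The function $F$ needs no cutoff and depends only on $T/T_c$. Appendix A shows that it is positive and strictly decreasing, and that as $\epsilon\to0$

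$$
F=c_A\ln\frac1\epsilon+O(1),\qquad c_A=\frac{3\pi^4}{14\,\zeta(3)}\approx17.4 .\tag{12}
$$

The coefficient can be checked in real space. For a slow classical field $\Delta$, Eq. (9) becomes

$$
hG_A=2\mathcal T^2\int d\omega\,\Big(-\frac{\partial f}{\partial\omega}\Big)\langle|\alpha|^2\rangle,\qquad \alpha=\frac1v\int_0^\infty dr\,\bar\Delta(r)\,e^{2i\omega r/v},
$$

where $\bar\Delta(r)$ is the average of $\Delta$ over the sphere of radius $r$. For uniform $\Delta$ this reproduces the known Andreev probability $\mathcal T^2\Delta^2/4\omega^2$ at $|\omega|\gg\Delta$ [13].

Above $T_c$ one has instead $\langle|\bar\Delta|^2\rangle=T/4\pi\rho_0\xi_0^2r$ for $\xi_0\ll r\ll\xi$, followed by a $1/r^2$ decay. Parseval's theorem gives

$$
hG_A\simeq\frac{\pi\mathcal T^2}{2Tv}\int_{\xi_0}^{\xi}dr\,\langle|\bar\Delta(r)|^2\rangle=\frac{\mathcal T^2\ln(1/\epsilon)}{16\rho_0v\xi_0^2},\tag{13}
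$$

in agreement with Eq. (12).

*Fluctuation pair current.*—Pair tunneling contains two pair propagators. Its singular part requires only the static vertex, which we calculate to all orders in $t$.

For uniform fields $\Delta_L$ and $\Delta_R$, the local Nambu propagators are $-\pi\rho_0(i\omega_n+\hat\Delta_j)/E_j$, with $E_j^2=\omega_n^2+|\Delta_j|^2$. The $2\times2$ tunneling determinant gives the contact free energy

$$
\mathcal F=-T\sum_n\ln\Big[1+x^2+2x\,\frac{\omega_n^2+{\rm Re}\,\Delta_L\Delta_R^*}{E_LE_R}\Big].
$$

The fraction equals $1-|\Delta_L-\Delta_R|^2/2\omega_n^2$ to second order, and $T\sum_n\omega_n^{-2}=1/4T$. Hence

$$
\mathcal F={\rm const}+\tilde t\,|\Delta_L-\Delta_R|^2,\qquad\tilde t=\frac{\mathcal T}{16T}.\tag{14}
$$

This reproduces the Ambegaokar–Baratoff current near $T_c$ [14]. On the plateau it is eight times smaller than the low-order vertex $x/2T$ used in Ref. [2].

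With $\chi_0=\int d^3q\,\chi/(2\pi)^3$ restricted to $q\lesssim1/\xi_0$, the tunneling formula for bosons gives

$$
hG_p=\frac{2\tilde t^2}{T}\int\frac{d\Omega}{\sinh^2(\Omega/2T)}\,\frac{({\rm Im}\chi_0)^2}{|1+2\tilde t\chi_0|^2}.\tag{15}
$$

The numerator has the form found in Ref. [2]. The denominator differs because Eq. (14) also contains $|\Delta_L|^2$ and $|\Delta_R|^2$. It has no zero, and it equals $1+O(\eta^2)$.

For $\epsilon T\ll|\Omega|\ll T$ we have $({\rm Im}\chi_0)^2=|\Omega|/256\pi T\rho_0^2\xi_0^6$. Therefore

$$
hG_p\simeq\frac{\tilde t^2\ln(1/\epsilon)}{16\pi\rho_0^2\xi_0^6}=c_p\mathcal T^2\eta^4\ln\frac1\epsilon,\qquad c_p=\frac{27\pi^9}{1372\,\zeta(3)^3}\approx338 .\tag{16}
$$

In three dimensions, pair tunneling is thus no more singular than $G_A$, and it is smaller by the factor $19.4\,\eta^2$. It belongs to the next order of the expansion.

*Conductances in the single-channel regime.*—The three currents combine as

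$$
I_\sigma=G_qV_\sigma+G_AV_{\bar\sigma}+\tfrac12G_p(V_\uparrow+V_\downarrow).
$$

To leading order this gives our main result,

$$
\boxed{\;G_{\rm mass/spin}=G_q\pm\frac{\mathcal T^2}{h}\Big(\frac{T}{E_F}\Big)^2F(\epsilon)\;}\tag{17}
$$

The relative corrections to the last term are $O(\lambda)$ and at most $O(\eta/\sqrt\epsilon)$. Both are small in the regime (2).

The difference $G_{\rm mass}-G_{\rm spin}$ is independent of $G_q$, so it measures $F$ at any transmittance. On the plateau, $G_q$ keeps its Landauer value by Eq. (6). The two anomalies are then equal and opposite:

$$
hG_{\rm mass/spin}=1\pm c_A\eta^2\ln(1/\epsilon)+O(\eta^2).\tag{18}
$$

Both signs agree with Ref. [1]. At $\eta=0.1$, a value used there, the asymptotic slope is $0.17/h$ per unit of $\ln(1/\epsilon)$, and the pair-tunneling slope is a fifth of this.

We do not claim a fit to those data. The experiment has $k_F|a|\sim1$ and reaches severalfold enhancements, which lie beyond a leading-order theory. Pairing inside the constriction [4] may also contribute there.

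*Effects of geometry, bias, and temperature difference.*—Consider any time-reversal-invariant contact whose near zone is much smaller than $\xi_0$. Let its eigenchannels have transmittances $\mathcal T_m$ and orthonormal far-field patterns $Y_m(\mathbf n)$, all constant on the energy scale $T$.

Equations (4), (5) and (8) still hold, now with $A_L=\sum_m\mathcal T_mu_mu_m^\dagger$ and $u_m=Y_me^{ikr}/\sqrt v\,r$. Appendix C shows that the singular term becomes

$$
hG_A\simeq c_A\eta^2\,\frac{\mathcal C_L+\mathcal C_R}{2}\,\ln\frac1\epsilon,\qquad
\mathcal C=\int d\mathbf n\,d\mathbf n'\,\frac{\big|\sum_m\mathcal T_mY_m(\mathbf n)Y_m^*(\mathbf n')\big|^2}{|\mathbf n-\mathbf n'|}.\tag{19}
$$

The geometry enters only through a Coulomb energy on the unit sphere. If the contact opens in a specular wall, the Coulomb kernel acquires an image term.

One always has $\mathcal C\ge\sum_m\mathcal T_m^2$, and $\mathcal C\ge2\sum_m\mathcal T_m^2$ with a wall. The isotropic contact of Eq. (1) therefore gives the smallest possible singularity. A single channel radiating as $\cos^2\theta$ from a wall has $\mathcal C=(58/25)\mathcal T^2$, and collimation increases $\mathcal C$ further.

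Equation (9) also holds at finite bias. By Appendix A, its logarithm is fixed by the occupation factors at $\omega=\omega'=0$. For a particle bias at fixed $V/T$, the singular current is therefore

$$
I_A\simeq2TG_A\tanh(V/2T).\tag{20}
$$

This is the form of the excess current of a superconducting constriction [15], here present above $T_c$.

For the heat conductance $K$ per spin, the linear-response integrand acquires the factor $\omega\omega'/T$. This vanishes at the origin, so $K$ has no logarithm. On the plateau of the model (1), the Wiedemann–Franz law is violated according to

$$
\frac{3K}{\pi^2TG_{\rm mass}}=1-c_A\eta^2\ln\frac1\epsilon+O(\eta^2).\tag{21}
$$

*Summary.*—Superfluid fluctuations in the reservoirs affect a ballistic contact mainly through Andreev reflection, which occurs at distances between $\xi_0$ and $\xi$ from the contact. Equations (11) and (17) give this effect at every transmittance. It is parametrically larger than pair tunneling, and it suppresses spin transport by the same amount as it enhances particle transport. Strong coupling and the window $\epsilon\lesssim\eta^2$ remain open.

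---

## Appendix A: Properties of $F$

We use ${\rm Im}\,\psi(\frac12+ib)=\frac\pi2\tanh\pi b$ and ${\rm Re}\,\psi(a+ib)\ge\psi(\frac12)$ for $a\ge\frac12$. These give

$$
-{\rm Im}\,\mathcal E=\frac{\pi}{2s}\ln\frac{\cosh[(s+y)/2]}{\cosh[(s-y)/2]}\quad(y\ \text{real}),\qquad {\rm Re}\,\mathcal E\ge\epsilon\quad({\rm Im}\,y\ge0).\tag{A1}
$$

Hence $p(s,y)={\rm Im}(1/\mathcal E)/y$ is positive, and $\partial_\epsilon p=-2p\,{\rm Re}(1/\mathcal E)<0$. So $F$ is positive and strictly decreasing.

The function $1/\mathcal E$ is analytic in the upper half of the $y$ plane and vanishes at infinity. The Kramers–Kronig relation then gives

$$
\int dy\,p=\frac{\pi}{\mathcal E(s,0)},\qquad\mathcal E(s,0)=\epsilon+b_0s^2+O(s^4),\qquad b_0=\frac{7\zeta(3)}{12\pi^2}.\tag{A2}
$$

Let $\varphi(y,z)$ be Lipschitz and exponentially decaying. We show that

$$
J\equiv\frac1{8\pi}\int ds\,dy\,dz\;p\,\Lambda(z/s)\,\varphi=2c_A\,\varphi(0,0)\ln\frac1\epsilon+O(1).\tag{A3}
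$$

Below, $C$ denotes constants independent of $\epsilon$.

For $s>1$, Eq. (A1) gives $|{\rm Im}\,\mathcal E|\le\pi|y|/2s$, and the logarithmic growth of $\psi$ gives ${\rm Re}\,\mathcal E\ge(1+\ln s)/C$. Thus $p\le C/[s(1+\ln s)^2]$. The integral $\int dy\,dz\,\Lambda|\varphi|$ is bounded in $s$, so this region contributes $O(1)$. The same bound shows that the part with $s>1/\eta$ is $O(\lambda)$.

For $s<1$, we use that $\Lambda$ is integrable and decays as $w^{-2}$. This gives

$$
\int dz\,\Lambda(z/s)\,\varphi=4\pi^2s\,\varphi(0,0)+O\big(s^2\ln(e/s)\big)+O\big(s\min(|y|,1)\big).
$$

By Eq. (A2), the first error term contributes $O(1)$ to $J$. For the second we use two bounds:

- $|y|p\le1/|\mathcal E|\le C/(|y|+s^2)$ for $|y|<1$;
- $p\le C/[|y|(1+\ln|y|)^2]$ for $|y|>1$.

It therefore also contributes $O(1)$. What remains is

$$
\frac{\pi^2}{2}\,\varphi(0,0)\int_0^1\frac{s\,ds}{\mathcal E(s,0)}=\frac{\pi^2}{4b_0}\,\varphi(0,0)\ln\frac1\epsilon+O(1),
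$$

which is Eq. (A3).

For $F$ we have $\varphi=y/[\sinh y(\cosh y+\cosh z)]$ and $\varphi(0,0)=\frac12$, which gives Eq. (12). At finite bias, the value $V/4T$ of $f(\omega-V)-f(\omega)$ at $\omega=0$ is replaced by $\frac12\tanh(V/2T)$, which gives Eq. (20). For heat transport $\varphi(0,0)=0$.

## Appendix B: Neglected terms

*Long wavelengths.* Measure lengths in units of $\xi_0$, and energies and $\Delta$ in units of $T$. Each pair propagator then carries a factor $1/\rho_0T\xi_0^3\sim\eta^2$. A bulk fermion loop carries the inverse factor. A loop that involves the contact channel is of order one.

Bulk loops with two legs are already summed in $\chi$, so the others have at least four. A diagram with $N_p$ propagators and $N_b$ bulk loops thus obeys $2N_p\ge4N_b+2$, and it is of order $\eta^{2(N_p-N_b)}$. Order $\eta^2$ requires $N_p=1$ and $N_b=0$. These are exactly the terms kept in Eqs. (6) and (9).

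Near $T_c$, each further order costs $\eta^2/\sqrt\epsilon$, up to logarithms. For bulk corrections this is the Ginzburg parameter [11]. On a fermion line it is the Andreev probability $\langle|\bar\Delta|^2\rangle\xi^2/v^2$ accumulated over the length $\xi$.

*Short wavelengths.* For $q\sim k_F$ the propagator is of order $\lambda/\rho_0$ and is smooth at $T_c$. These modes shift $T_c$, which we absorb in $\epsilon$, and change $v$ and $\mathcal T$ by relative amounts of order $\lambda$ at most. Ordinary collisions within a few wavelengths of the contact add $O(\lambda^2\eta^2)$ to $hG$.

Collisions also damp $\Phi$ over the mean free path $\ell\sim\xi_0/\lambda^2\eta$. The relative effect is $\xi/\ell\sim\lambda^2\eta/\sqrt\epsilon$, up to a logarithm.

*Quasiparticle term.* The correction $\delta\tilde{\mathcal G}(\omega)$ is analytic in the upper half-plane. Its thermal average is therefore $-2\pi iT\sum_{n\ge0}\delta\tilde{\mathcal G}'(i\omega_n)$. At these frequencies the fermion propagators decay over the length $v/\pi T$.

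The soft modes thus enter only through the correlator $Te^{-R/\xi}/4\pi\rho_0\xi_0^2R$ at $R\lesssim\xi_0$. There it differs from its value at $\epsilon=0$ by $O(T^2\eta^2\sqrt\epsilon)$. So $hG_q$ is bounded, with at most a cusp of size $\eta^2\sqrt\epsilon$.

*Pairs driven by the injected atoms.* Besides tunneling, the bias disturbs the pairs within each reservoir. Insert Eq. (4) in the pair bubble, and use $f(\omega)f(\omega')=n_B(\Omega)[1-f(\omega)-f(\omega')]$. In linear response,

$$
(1+n_B)D^<-n_BD^>=(V_\uparrow+V_\downarrow)(-n_B')\,\chi M\chi^\dagger,
$$

$$
M(\mathbf r,\mathbf r';\Omega)=\int\frac{d\omega}{2\pi}\,[1-f(\omega)-f(\Omega-\omega)]\,A_L(\mathbf r,\mathbf r';\omega)\,A(\mathbf r,\mathbf r';\Omega-\omega).
$$

Equations (5) and (8) then give

$$
\delta I_\sigma=-(V_\uparrow+V_\downarrow)\int\frac{d\Omega}{2\pi}\,(-n_B')\,{\rm Tr}\,M^{\mathsf T}\chi M\chi^\dagger ,
$$

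which carries no spin current.

On soft modes $M$ acts as the local factor $\mathcal T\Omega/32\pi Tvr^2$. Uniformly in $\epsilon$, we have $\int d\Omega\,|\chi(R,\Omega)|^2\lesssim T/\rho_0^2\xi_0^2R^4$. Also $\int d^3r/(r^2|\mathbf r+\mathbf R|^2)=\pi^3/R$. The soft-mode contribution to $hG$ is therefore at most of order

$$
\frac1{\rho_0^2v^2\xi_0^2}\int_{R>\xi_0}\frac{d^3R}{R^5}\sim\eta^4,
$$

with no logarithm.

*Contact corrections to $\chi$.* Inserting the vertex (14) in the propagator of Eq. (9) replaces $\chi(\mathbf r-\mathbf r')$ by a term of order $\tilde t\chi(\mathbf r)\chi(\mathbf r')$. The same holds for propagators that connect the two reservoirs. The integrand $1/r$ in Eq. (13) then becomes $\eta^2\xi_0/r^2$, so these terms are also $O(\eta^4)$.

## Appendix C: General contact

Equation (9) becomes a sum over channel pairs, with weights $\mathcal T_m\mathcal T_n$ and

$$
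\Phi_{mn}=\frac{w_{mn}(\mathbf n)\,e^{i\kappa r}}{vr^2},\qquad w_{mn}=Y_mY_n^*.
$$

The average of $|\Phi_{mn}(\mathbf q)|^2$ over the direction of $\mathbf q$ again has the form $\Lambda_{mn}(\kappa/q)/4v^2q^2$. Thus Eq. (11) holds channel by channel, with $\Lambda$ replaced by $\Lambda_{mn}$.

Parseval's theorem in $\kappa$ gives, with $d=|\mathbf n-\mathbf n'|$,

$$
\int\Lambda_{mn}(w)\,dw=8\pi q\int d\mathbf n\,d\mathbf n'\,w_{mn}(\mathbf n)w^*_{mn}(\mathbf n')\int_0^\infty dr\,\frac{\sin qrd}{qrd}=4\pi^2\int d\mathbf n\,d\mathbf n'\,\frac{w_{mn}(\mathbf n)w^*_{mn}(\mathbf n')}{d}.
$$

For smooth patterns, $\Lambda_{mn}$ is bounded near zero and decays at least as $w^{-2}$. Appendix A therefore applies, and summing over $m$ and $n$ gives Eq. (19).

At a specular wall the pair propagator is $\chi(\mathbf r-\mathbf r')+\chi(\mathbf r-\bar{\mathbf r}')$, where $\bar{\mathbf r}'$ is the mirror image of $\mathbf r'$ [16]. This adds $1/|\mathbf n-\bar{\mathbf n}'|$ to the kernel.

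The Coulomb form is positive definite. Each $w_{mm}$ has unit total charge, and the uniform distribution minimizes the energy. This gives the lower bounds on $\mathcal C$.

For the $\cos^2\theta$ pattern, the even extension to the full sphere is $(1+2P_2)/2\pi$. Using $\int d\mathbf n\,d\mathbf n'\,P_lP_l/d=[4\pi/(2l+1)]^2$, we obtain $\mathcal C=2(1+4/25)\mathcal T^2=(58/25)\mathcal T^2$.
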